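# Necessary and sufficient conditions for weak convergence in the multivariate varying coefficient model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference in the multivariate varying coefficient model rests on a theorem of Zhu, Li and Kong, which gives sufficient conditions for the local linear estimator to converge weakly to a Gaussian process. We find conditions that are necessary and sufficient, for measurement errors with finite variance and comparable tails across locations. One condition concerns the bandwidth alone, and the other links it to the error tails. We then show that truncating the $n$ response curves at $\pm\sqrt n$ removes the second condition. For coefficient functions of smoothness $\beta$ observed at $M$ points of $[0,1]^d$, the truncated estimator attains the Gaussian limit whenever $M\gg n^{d/(2\beta)}\log n$. No estimator attains it otherwise, even with Gaussian errors. On fixed one-dimensional grids we also find the limit of the maximal deviation at the critical bandwidth. Weak convergence fails there, but multiplier bootstrap confidence bands remain valid.

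## 1. Introduction

Imaging studies record several functional responses for each subject on a common grid, such as diffusion properties along a fiber tract. To relate such responses to covariates, Zhu, Li and Kong [20] proposed the multivariate varying coefficient model

$$
y_{ij}(s)=\mathbf x_i^TB_j(s)+\eta_{ij}(s)+\varepsilon_{ij}(s),\qquad i\le n,\quad j\le J. \tag{1.1}
$$

Here $\mathbf x_i\in\mathbb R^p$ is a covariate vector and $B_j=(b_{j1},\dots,b_{jp})^T$ is unknown. The process $\eta_{ij}$ is the subject's own deviation, and $\varepsilon_{ij}$ is measurement error. The responses are observed on a grid $\mathcal S=\{s_1,\dots,s_M\}\subset[0,1]^d$.

Theorem 1 of [20] treats $d=1$. It states that the local linear estimator, centered and multiplied by $\sqrt n$, has the same Gaussian limit as least squares applied to complete, error-free curves. It assumes more than four moments of the errors, and a bandwidth condition that forces $Mh\ge M^{1/2}$. A variant for fixed grids replaces the latter by $\log M=o(Mh)$ and a restriction involving the number of moments.

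Most related work concerns the mean function, which is the case $\mathbf x_i\equiv1$. Degras [8], Cao, Yang and Todem [6] and Wang et al. [17] gave sufficient conditions for the Gaussian limit and constructed simultaneous confidence bands (SCB). Cai and Yuan [5] and Zhang and Wang [19] described the transition from sparse to dense sampling.

The closest work to ours is that of Berger, Hermann and Holzmann [2]. They found the minimax rate in the supremum norm, which is $n^{-1/2}$ when $M\gtrsim n^{d/(2\beta)}\log n$. Their functional central limit theorem assumes sub-Gaussian errors and Hölder paths, and requires further logarithmic factors. The recent two-sample theory of Wilk and Holzmann [18] has similar requirements. Cai and Hu [4] obtained Gaussian approximations for subject-specific designs under three or more moments. Bastian [1] obtained bands without a functional limit theorem, for curves with $2+\delta$ moments observed without error. Robust estimators such as that of Kalogridis and Van Aelst [12] allow heavy tails, but in general they estimate a location other than the mean. To our knowledge, an exact criterion for the Gaussian limit has not been given, even for $\mathbf x_i\equiv1$.

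This paper makes four contributions.

1. We characterize weak convergence of the local polynomial estimator (Theorem 1), and determine the exact trade-off between moments and bandwidth (Corollary 1).
2. We show that a truncated estimator converges if and only if $Mh^d/\log(1/h)\to\infty$, however heavy the tails of the finite-variance errors are (Theorem 2).
3. We show that no estimator attains the limit on a coarser grid than this one requires (Theorem 3).
4. We find the limit of the maximal deviation at the critical bandwidth (Theorem 4), and validate the bootstrap SCB both above and at that bandwidth (Theorem 5).

Several ideas are borrowed. The treatment of $\eta_{ij}$ by asymptotic equicontinuity is that of [20]. Conditions for maxima of moving sums go back to Erdős and Rényi [9] and Lai [13]. Our tail bounds are in the spirit of Hitczenko and Montgomery-Smith [11]. Truncation as a route to sub-Gaussian behavior is familiar from Catoni [7] and Fan, Wang and Zhu [10]. The lower bound uses the usual family of disjoint bumps, as in [2].

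Sections 2 and 3 describe the estimators and the bands. Section 4 states the results, and the Appendix contains the proofs.

## 2. Estimation procedure

We write $|\cdot|$ for the maximum norm of a vector or matrix, and $\|f\|=\sup_{s\in[0,1]^d}|f(s)|$. Limits are taken as $n\to\infty$. The grid and the bandwidths $h_1,\dots,h_J$ depend on $n$. Put

$$
N_j=Mh_j^d,\qquad L_j=d\log(1/h_j),\qquad a_j=N_j/L_j .
$$

A smoothing window contains of order $N_j$ grid points, and there are of order $e^{L_j}$ disjoint windows. Note that $M=a_jL_je^{L_j}$.

### 2.1. Local polynomial estimation

Fix a kernel $K$ and a degree $r\ge0$. Let $\mathbf z(u)$ be the vector of monomials in $u\in\mathbb R^d$ of degree at most $r$, with first entry 1. With $u_m=(s_m-s)/h_j$, define

$$
\Gamma_j(s)=\frac1{N_j}\sum_{m=1}^MK(u_m)\mathbf z(u_m)\mathbf z(u_m)^T,\qquad
w_{jm}(s)=\frac1{N_j}\mathbf e_1^T\Gamma_j(s)^{-1}\mathbf z(u_m)K(u_m).
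$$

The weights are set to zero if $\Gamma_j(s)$ is singular; this convention plays no role. With $\hat\Omega=n^{-1}\sum_i\mathbf x_i\mathbf x_i^T$, the local polynomial estimator is

$$
\hat B_j(s)=\hat\Omega^{-1}\frac1n\sum_{i=1}^n\sum_{m=1}^Mw_{jm}(s)\,\mathbf x_i\,y_{ij}(s_m). \tag{2.1}
$$

For $d=r=1$ this is the estimator of [20]. Its conditional mean is $\bar B_j(s)=\sum_mw_{jm}(s)B_j(s_m)$.

### 2.2. Truncating the responses

Let $\psi_n(y)=\max\{-\sqrt n,\min(y,\sqrt n)\}$. The truncated estimator $\tilde B_j$ is (2.1) with $y_{ij}(s_m)$ replaced by $\psi_n(y_{ij}(s_m))$. It requires no knowledge of the error law.

Write $\mathbf B=[B_1,\dots,B_J]$, and similarly for $\hat{\mathbf B}$, $\tilde{\mathbf B}$ and $\bar{\mathbf B}$. Let $\boldsymbol\eta_i=(\eta_{i1},\dots,\eta_{iJ})^T$. We study

$$
\hat Z_n=\sqrt n(\hat{\mathbf B}-\bar{\mathbf B}),\qquad
\tilde Z_n=\sqrt n(\tilde{\mathbf B}-\bar{\mathbf B}),\qquad
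Z_n^\circ=\hat\Omega^{-1}n^{-1/2}\sum_{i=1}^n\mathbf x_i\boldsymbol\eta_i^T .
$$

The process $Z_n^\circ$ is the scaled error of least squares based on complete, error-free curves. A subscript $jl$ denotes the entry corresponding to $b_{jl}$.

## 3. Inference procedure

We use the resampling scheme of [20, Section 3.2]. Let $\tau_1,\tau_2,\dots$ be i.i.d. standard normal or Rademacher variables, independent of the data. Define

$$
\tilde Z^*_{n,j}(s)=\hat\Omega^{-1}n^{-1/2}\sum_{i=1}^n\tau_i\mathbf x_i\sum_{m=1}^Mw_{jm}(s)\big\{\psi_n(y_{ij}(s_m))-\mathbf x_i^T\tilde B_j(s_m)\big\}.
$$

Let $\tilde C_{jl}(\alpha)$ be the $(1-\alpha)$-quantile of $\|\tilde Z^*_{n,jl}\|$ given the data. The SCB is

$$
\tilde b_{jl}(s)\pm n^{-1/2}\tilde C_{jl}(\alpha),\qquad s\in[0,1]^d. \tag{3.1}
$$

Omitting $\psi_n$ and using $\hat B_j$ gives the untruncated process $\hat Z^*_{n,j}$ and its band.

## 4. Asymptotic properties

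### 4.1. Assumptions

Weak convergence, denoted by $\Rightarrow$, is with respect to the supremum norm. Outer probabilities are used where needed, as in [16].

**Assumption (A1).** The $\mathbf x_i$ are i.i.d. and bounded, and $\Omega=E\mathbf x_1\mathbf x_1^T$ is positive definite. The $\boldsymbol\eta_i$ are i.i.d. centered processes with continuous covariance function $\Sigma_\eta$. Each component of $\{\boldsymbol\eta(s)\}$ and of $\{\mathbf x\boldsymbol\eta(s)^T\}$ is a Donsker class. The covariates, the processes $\boldsymbol\eta_i$ and the grid are mutually independent.

**Assumption (A2).** Given $\mathcal S$, the error vectors $\boldsymbol\varepsilon_i(s_m)$, $i\le n$, $m\le M$, are centered, mutually independent, and independent of the covariates and the $\boldsymbol\eta_i$. The law of $\boldsymbol\varepsilon_i(s)$ depends only on $s$. The family $\{\varepsilon_{1j}(s)^2:s\in[0,1]^d,\ j\le J\}$ is uniformly integrable.

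**Assumption (A3).** There is a continuous positive density $\pi$ on $[0,1]^d$ such that either the $s_m$ are i.i.d. from $\pi$ (*random grid*), or they are nonrandom and

$$
\Big|\#(\mathcal S\cap Q)-M\int_Q\pi\Big|\le C(1+M\operatorname{vol}Q)^{1-1/d}
$$

for all cubes $Q\subset[0,1]^d$ (*fixed grid*).

**Assumption (A4).** $K$ is a Lipschitz probability density on $\mathbb R^d$, supported in $[-1,1]^d$ and even in each coordinate. For each $j$, $h_j\to0$ and $N_j\to\infty$.

Let $T_j(t)=\sup_sP(|\varepsilon_{1j}(s)|>t)$. The following assumption is used only to prove necessity.

**Assumption (A2b).** For each $j$, $T_j(t)>0$ for some $t>0$. There is $c>0$ such that $P(|\varepsilon_{1j}(s)|>ct)\ge cT_j(t)$ for all $s$ and all $t>0$.

**Remark.** Suppose that $\varepsilon_{1j}(s)$ is distributed as $\sigma_j(s)e_j$, with $\sigma_j$ bounded above and away from zero. Then (A2b) and the uniform integrability in (A2) hold as soon as $0<Ee_j^2<\infty$. The fixed grids in (A3) include the quantile grids of [20] and regular lattices. Continuity of $\Sigma_\eta$ is implicit in the proof in [20]. It is needed because a weak limit of continuous estimators has continuous paths.

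Under (A1), $Z_n^\circ\Rightarrow G$, where $G=[G_1,\dots,G_J]$ is a centered Gaussian process with continuous paths and

$$
\operatorname{Cov}\{G_j(s),G_{j'}(t)\}=\Sigma_{\eta,jj'}(s,t)\,\Omega^{-1}.
$$

### 4.2. Asymptotic properties of $\hat{\mathbf B}$

The criterion consists of two conditions:

$$
a_j\to\infty, \tag{4.1}
$$

$$
\Lambda_{nj}(\delta):=na_j\sup_{1\le u\le L_j}ue^u\,T_j\big(\delta ua_j\sqrt n\big)\to0\quad\text{for every }\delta>0. \tag{4.2}
$$

**Theorem 1.** *Suppose that (A1)–(A4) hold, and consider the following statements:*

*(i) $\hat Z_n\Rightarrow G$;*

*(ii) $\|\hat Z_n-Z_n^\circ\|=o_p(1)$;*

*(iii) conditions (4.1) and (4.2) hold for every $j$.*

*Then (iii) implies (ii), and (ii) implies (i). Under (A2b), the three statements are equivalent.*

The term $u=L_j$ in (4.2) gives the simpler condition

$$
nM\,T_j(\delta\sqrt nN_j)\to0\quad\text{for every }\delta>0. \tag{4.3}
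$$

This says that no single error is large enough to show in the estimate. The term $u=L_j/k$ excludes a window containing about $k$ errors, each $k$ times smaller.

**Corollary 1.** *Suppose that (A1)–(A4) and (4.1) hold.*

*(a) Conditions (4.2) and (4.3) are equivalent if $N_j\ge M^c$ for some $c>0$. They are also equivalent if $\log M=O(\log n)$ and $T_j(t)=O(t^{-q})$ for some $q>2$.*

*(b) Let $q\ge2$. If $T_j(t)=o(t^{-q})$ and*

$$
M=O\big(n^{q/2-1}N_j^q\big), \tag{4.4}
$$

*then (4.2) holds. If (4.4) fails, then there is a symmetric law with finite $q$th moment such that $\hat Z_n\not\Rightarrow G$ when the errors are i.i.d. from that law.*

**Remarks.** (1) Assumption (C7) of [20] gives $N_j^2\ge M$, and hence (4.1) and (4.4) with $q=2$. Since (A2) implies $T_j(t)=o(t^{-2})$, the requirement of more than four moments in [20] can be reduced to (A2).

(2) The bias term of [20] is recovered as follows. Let $d=r=1$, let $B_j$ be twice continuously differentiable, and assume (4.1). Taylor's theorem and Lemma 1 below give, uniformly on $[0,1]$,

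$$
\bar B_j(s)-B_j(s)=\frac{h_j^2}2\,\frac{\mu_2^2-\mu_1\mu_3}{\mu_0\mu_2-\mu_1^2}\,\ddot B_j(s)+o_p(h_j^2),\qquad
\mu_k=\int_{-s/h_j}^{(1-s)/h_j}u^kK(u)\,du .
$$

(3) In that setting the bias is negligible for $h_j=o(n^{-1/4})$. Such a bandwidth can satisfy (4.1) and (4.4) exactly when

$$
M\gg n^{1/4}\log n\quad\text{and}\quad M\gg n^{(4-q)/(4q-4)}.
$$

Thus $\hat{\mathbf B}$ needs $M\gg n^{1/2}$ under two moments, and only $M\gg n^{1/4}\log n$ under $5/2$ moments.

### 4.3. Asymptotic properties of $\tilde{\mathbf B}$

After truncation, the tail condition disappears.

**Theorem 2.** *Suppose that (A1)–(A4) hold. The function $\mathbf B$ may depend on $n$, provided that $\|\mathbf B\|$ stays bounded. If (4.1) holds for every $j$, then*

$$
\|\tilde Z_n-Z_n^\circ\|=o_p(1)\quad\text{and}\quad\tilde Z_n\Rightarrow G .
$$

*Conversely, under (A2b), $\tilde Z_n\Rightarrow G$ implies (4.1) for every $j$.*

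For $\beta,R>0$, let $\mathcal H(\beta,R)$ be the usual Hölder ball. Each component of its members has partial derivatives up to order $\lceil\beta\rceil-1$, all bounded by $R$. The highest of these are Hölder continuous with exponent $\beta+1-\lceil\beta\rceil$ and constant $R$.

We call an estimator $\check{\mathbf B}$ *oracle efficient* if, for every sequence $\mathbf B_n\in\mathcal H(\beta,R)$, we have $\sqrt n(\check{\mathbf B}-\mathbf B_n)\Rightarrow G$ when the data are generated with $\mathbf B_n$.

**Theorem 3.** *Suppose that (A1)–(A3) hold, and put $\varpi_n=M/(n^{d/(2\beta)}\log n)$.*

*(a) If $\varpi_n\to\infty$, then $\tilde{\mathbf B}$ is oracle efficient, with $K$ as in (A4), $r\ge\lceil\beta\rceil-1$ and*

$$
h_j^d=n^{-d/(2\beta)}\max(\varpi_n^{-1/2},1/\log n).
$$

*(b) If $\liminf\varpi_n<\infty$ and the errors are i.i.d. standard normal, then no estimator is oracle efficient.*

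**Remark.** The order $n^{d/(2\beta)}\log n$ is the one identified by the minimax rates in [2]. Part (a) reaches it with no additional logarithmic factor and no moment beyond the second. Part (b) includes the boundary case $\varpi_n\asymp1$, which rates alone cannot decide because the minimax rate there is still $n^{-1/2}$.

We next describe the critical case in which $a_j$ has a finite positive limit. Let

$$
K_*(u)=\mathbf e_1^T\Big(\int K\mathbf z\mathbf z^T\Big)^{-1}\mathbf z(u)K(u),\qquad v=\int K_*^2 .
$$

For the local linear estimator, $K_*=K$.

**Theorem 4.** *Suppose that (A1)–(A4) hold with $d=1$ and a fixed grid, and that $\|\mathbf B\|<\infty$. Suppose that $\sigma_j^2(s)=E\varepsilon_{1j}(s)^2$ is continuous and positive, and that $a_j\to a_\infty\in(0,\infty)$. Then*

$$
\|\tilde Z_{n,jl}\|\Rightarrow\sup_{s\in[0,1]}\big\{|G_{jl}(s)|+\rho_{jl}(s)\big\},\qquad
\rho_{jl}(s)^2=\frac{2v\,(\Omega^{-1})_{ll}\,\sigma_j^2(s)}{a_\infty\,\pi(s)} .
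$$

**Remark.** The measurement errors vanish in the limit at each fixed $s$. Within every interval, however, their contribution oscillates over the whole range from $-\rho_{jl}$ to $\rho_{jl}$. Critical values computed from $\|G_{jl}\|$ are therefore too small by at least $\min_s\rho_{jl}(s)$.

### 4.4. Asymptotic properties of the inference procedure

The bootstrap reproduces the term $\rho_{jl}$ without estimating it.

**Theorem 5.** *Suppose that (A1)–(A4) hold, that $B_j$ is continuous, and that $\Sigma_{\eta,jj}(s,s)>0$ for all $s$. The band (3.1) contains $\bar b_{jl}(s)$ for all $s$ with probability tending to $1-\alpha$ in each of the following cases.*

*(a) Condition (4.1) holds. In this case $\tilde Z^*_{n,j}\Rightarrow G_j$ given the data, in probability.*

*(b) The grid is fixed, $d=1$, $\sigma_j^2$ is continuous and positive, and $\liminf a_j>0$.*

*Under (4.1) and (4.2), the conclusions in case (a) also hold for the untruncated procedure with Rademacher multipliers. In all cases, $\bar b_{jl}$ may be replaced by $b_{jl}$ if $\sqrt n\|\bar b_{jl}-b_{jl}\|=o_p(1)$.*

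**Remark.** We make no claim about the bands when $a_j\to0$, or in the critical case when $d\ge2$ or the grid is random. Data-driven bandwidths are also not covered.

## Appendix

Fix $j$ and drop it from the notation, writing $\varepsilon_{im}=\varepsilon_{ij}(s_m)$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line. Let $\phi(x)=e^x-1-x$. We use the bounds $\phi(x)\le\phi(|x|)\le x^2e^{|x|}$.

Put $D_s=\{u\in[-1,1]^d:s+hu\in[0,1]^d\}$. For $h\le1/2$, this set contains an orthant of $[-1,1]^d$. By (A4), the eigenvalues of $\pi(s)\int_{D_s}K\mathbf z\mathbf z^T$ are therefore at least $2c_0$, for some constant $c_0>0$.

Call a point $s$ *regular* if the eigenvalues of $\Gamma(s)$ are at least $c_0$ and at most $2\cdot4^d\|\pi\|N$ grid points lie within distance $h$ of $s$. Call the grid regular if every $s\in[0,1]^d$ is regular.

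**Lemma 1.** *Assume (A3) and (A4).*

*(a) We have $\sup_sP(s\text{ is not regular})\to0$.*

*(b) If the grid is fixed or $a\to\infty$, then the grid is regular with probability tending to one. Moreover, for every Lipschitz $f$ supported in $[-1,1]^d$,*

$$
\sup_s\Big|N^{-1}\sum_mf\big((s_m-s)/h\big)-\pi(s)\int_{D_s}f\Big|=o_p(1).
$$

*(c) At a regular point, the weights reproduce polynomials of degree at most $r$, vanish unless $|s_m-s|\le h$, and satisfy $|w_m(s)|\le C/N$. At least $cN$ of them exceed $c/N$. On a regular grid,*

$$
|w_m(s)-w_m(t)|\le C|s-t|/(hN).
$$

*Proof.* Fix $\theta\in(0,1)$. Partition $[0,1]^d$ into congruent cubes with side between $\theta h/2$ and $\theta h$. Call a cube $Q$ good if $\#(\mathcal S\cap Q)$ is within a factor $1\pm\theta$ of $M\int_Q\pi$.

For a fixed grid, all cubes are good for large $n$. For a random grid, Chernoff's bound shows that a given cube is bad with probability at most $2\exp(-c\theta^{d+2}N)$.

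Suppose that all cubes within distance $h$ of $s$ are good. Then the bound on the number of grid points holds. By comparison with a Riemann sum, the difference in (b) is at most $C_f\theta+o(1)$. Taking for $f$ the entries of $K\mathbf z\mathbf z^T$, we see that $s$ is regular when $\theta$ is small.

Only $C\theta^{-d}$ cubes are involved for a given $s$, which proves (a). There are at most $C\theta^{-d}e^L$ cubes in all, and $N/L\to\infty$ when $a\to\infty$. This proves (b).

In (c), the first three properties follow from the definitions. The weights sum to one, at most $CN$ of them are nonzero, and each is at most $C/N$. Hence at least $cN$ of them exceed $c/N$. On a regular grid, $|\Gamma(s)-\Gamma(t)|\le C|s-t|/h$, and the same bound holds for the inverses. This gives the last claim. ∎

Let $\mathcal N_k$ be the lattice in $[0,1]^d$ with spacing $2^{-k}/\lceil1/h\rceil$. Let $\Pi_k(s)$ be a point of $\mathcal N_k$ nearest to $s$. In Lemmas 2–5 the grid is held fixed, and the bounds are uniform over the grids allowed.

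**Lemma 2.** *Let the grid be regular. Let $\xi_{im}$ be independent variables such that, for some $\lambda,\kappa>0$,*

$$
\max_m\sum_{i=1}^nE\phi(|\xi_{im}|/\lambda)\le\kappa/a .
$$

*Put $V(s)=n^{-1/2}\sum_{i,m}w_m(s)(\xi_{im}-E\xi_{im})$. With probability at least $1-Ce^{-L}$,*

$$
\|V\|\le\frac{C(1+\kappa)\lambda}{a\sqrt n},\qquad
\|V-V\circ\Pi_k\|\le(k+1)2^{-k}\,\frac{C(1+\kappa)\lambda}{a\sqrt n}\quad\text{for all }k\ge0 .
$$

*Proof.* For any variable $Y$ we have $\log Ee^{Y-EY}\le E\phi(|Y|)$. Suppose that $|\gamma_m|\le1$ and that at most $CN$ of the $\gamma_m$ are nonzero. Since $N/a=L$, Markov's inequality gives

$$
P\Big(\Big|\sum_{i,m}\gamma_m(\xi_{im}-E\xi_{im})\Big|>\lambda(C\kappa L+x)\Big)\le2e^{-x}.
$$

Apply this with $x=2L$ to $V(t)$ for each $t\in\mathcal N_0$. These sums have weights at most $C/N$.

For $k\ge1$, apply it with $x=2L+(d+1)k$ to each increment $V(\Pi_k(s))-V(\Pi_{k-1}(s))$. There are at most $C2^{kd}e^L$ such increments. By Lemma 1(c), their weights are at most $C2^{-k}/N$.

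The exceptional probabilities sum to at most $Ce^{-L}$. Outside the exceptional event, each term at level $k$ is at most

$$
C(k+1)2^{-k}(1+\kappa)\lambda/(a\sqrt n).
$$

Since $V$ is continuous, summing over levels proves both bounds. ∎

**Lemma 3.** *Assume (A2), (4.1) and (4.2). Let the grid be regular, and let $c_i=c_{in}$ be constants with $|c_i|\le\bar c$. Then $U(s)=n^{-1/2}\sum_{i,m}c_iw_m(s)\varepsilon_{im}$ satisfies $\|U\|=o_p(1)$.*

*Proof.* Fix $\delta>0$. Put $\lambda_0=\delta a\sqrt n$ and $\varepsilon'_{im}=\varepsilon_{im}\mathbf 1(|\varepsilon_{im}|\le\lambda_0L)$.

The probability that $\varepsilon'_{im}\ne\varepsilon_{im}$ for some $i,m$ is at most $nMT(\lambda_0L)\le\Lambda_n(\delta)$, which tends to zero. Also $|E\varepsilon'_{im}|\le C/(\lambda_0L)$. Centering the $\varepsilon'_{im}$ therefore changes the sum by at most $C/(\delta N)$, uniformly in $s$.

Let $W=|\varepsilon'_{im}|/\lambda_0$, so that $W\le L$. For $1\le u\le L$ we have $P(W>u)\le\Lambda_n(\delta)e^{-u}/(na)$. Splitting the following integral at $u=1$ gives

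$$
E\phi(W/2)=\frac12\int_0^L(e^{u/2}-1)P(W>u)\,du\le\frac{EW^2}4+\frac{\Lambda_n(\delta)}{na}.
$$

Since $EW^2\le C/(\delta^2a^2n)$, the right side is $o(1/(na))$.

Apply Lemma 2 with $\xi_{im}=c_i\varepsilon'_{im}$, $\lambda=2\bar c\lambda_0$ and $\kappa=1$. It gives $\|U\|\le C\delta+o(1)$ with probability tending to one, where $C$ does not depend on $\delta$. ∎

For constants $\mu_{im}$ with $|\mu_{im}|\le\sqrt n/2$, define $\zeta_{im}=\psi_n(\mu_{im}+\varepsilon_{im})-\mu_{im}$. Then

$$
|\zeta_{im}|\le\min(|\varepsilon_{im}|,2\sqrt n),\qquad
|\zeta_{im}-\varepsilon_{im}|\le|\varepsilon_{im}|\mathbf 1(|\varepsilon_{im}|>\sqrt n/2). \tag{A.1}
$$

By uniform integrability, $\max_{i,m}E|\zeta_{im}-\varepsilon_{im}|=o(n^{-1/2})$.

**Lemma 4.** *Assume (A2), and let the grid be regular. Let $c_i=c_{in}$ be constants such that*

$$
n^{-1}\sum_ic_i^2\to\omega>0,\qquad n^{-1}\sum_ie^{t|c_i|}=O(1)\quad\text{for every }t>0 .
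$$

*Put $U(s)=n^{-1/2}\sum_{i,m}c_iw_m(s)\zeta_{im}$. The following statements hold uniformly in the $\mu_{im}$.*

*(a) If $a\to\infty$, then $\|U\|=o_p(1)$.*

*(b) Under the conditions of Theorem 4, put $\rho(s)^2=2v\omega\sigma^2(s)/(a_\infty\pi(s))$. Let $F_n$ be any asymptotically equicontinuous sequence of bounded processes, possibly dependent on $U$. Then*

$$
\|F_n+U\|=\sup_s\{|F_n(s)|+\rho(s)\}+o_p(1).
$$

*Proof.* By (A.1), $\|EU\|=o(1)$, so we may center $U$.

(a) Take $\lambda=\delta a\sqrt n$. By (A.1),

$$
\sum_iE\phi(|c_i\zeta_{im}|/\lambda)\le\frac C{\delta^2a^2n}\sum_ic_i^2e^{2|c_i|/(\delta a)}=o(1/a).
$$

Lemma 2 gives $\|U-EU\|\le C\delta$ with probability tending to one.

(b) For $n\ge16$, write $\zeta_{im}=\zeta'_{im}+\zeta''_{im}$, where

$$
\zeta'_{im}=\varepsilon_{im}\mathbf 1(|\varepsilon_{im}|\le n^{1/4}),\qquad
\zeta''_{im}=\zeta_{im}\mathbf 1(|\varepsilon_{im}|>n^{1/4}).
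$$

Let $U'$ and $U''$ be the corresponding centered sums. We have $|\zeta''_{im}|\le2\sqrt n$ and $\max_{i,m}E(\zeta''_{im})^2\to0$. Hence $\max_m\sum_iE\phi(|c_i\zeta''_{im}|/(\delta\sqrt n))\to0$ for every $\delta>0$, and Lemma 2 gives $\|U''\|=o_p(1)$.

Lemma 2 with $\lambda=\sqrt n$ and bounded $\kappa$ gives, with probability tending to one,

$$
\|U'-U'\circ\Pi_k\|\le C(k+1)2^{-k}\quad\text{for all }k. \tag{A.2}
$$

Since $\max_i|c_i|=O(\log n)$ and $N\asymp L$, the summands of $U'(s)$ are uniformly $o(1/L)$. By Lemma 1(b), $N\sum_mw_m(s)^2=v/\pi(s)+o(1)$ uniformly on $[h,1-h]$. Therefore

$$
2L\operatorname{Var}U'(s)=\rho(s)^2+o(1)\quad\text{uniformly on }[h,1-h].
$$

On all of $[0,1]$ we have $\operatorname{Var}U'(s)\le C/L$.

*Upper bound.* Fix $k$ and $0<\delta<\min\rho/2$. By Bernstein's inequality there is $c_\delta>0$ such that, for large $n$,

$$
P(|U'(s)|>\rho(s)+\delta)\le
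\begin{cases}2e^{-(1+c_\delta)L},&s\in[h,1-h],\\ 2e^{-c_\delta L},&\text{otherwise.}\end{cases}
$$

The lattice $\mathcal N_k$ has $O(2^ke^L)$ points, of which $O(2^k)$ lie outside $[h,1-h]$. A union bound, followed by (A.2) with $k$ large, shows that

$$
\sup_s\{|U(s)|-\rho(s)\}\le o_p(1). \tag{A.3}
$$

*Lower bound.* We use Kolmogorov's lower exponential bound [14, Lemma 8.1]. For each $\gamma>0$, a sum of independent centered variables bounded by $m_0$, with total variance $v_0$, exceeds $t$ with probability at least $\exp\{-(1+\gamma)t^2/(2v_0)\}$. This holds provided that $t/\sqrt{v_0}$ is large enough and $tm_0/v_0$ is small enough, in terms of $\gamma$ only.

After decreasing $c_\delta$, we obtain for either sign and for large $n$,

$$
P(\pm U'(s)>\rho(s)-\delta)\ge e^{-(1-c_\delta)L},\qquad s\in[h,1-h].
$$

A fixed interval $I$ of positive length contains at least $c_Ie^L$ such points at mutual distance at least $3h$. The values of $U'$ at these points are independent. Hence, for either sign,

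$$
\sup_{s\in I}\{\pm U(s)-\rho(s)\}\ge-o_p(1). \tag{A.4}
$$

The upper bound on $\|F_n+U\|$ follows from (A.3). For the lower bound, partition $[0,1]$ into finitely many short intervals. Let $s_0$ nearly maximize $|F_n|+\rho$. Apply (A.4) on the interval containing $s_0$, with the sign of $F_n(s_0)$. The resulting loss is at most $o_p(1)$ plus the oscillations of $F_n$ and $\rho$ over that interval. These oscillations become arbitrarily small in probability as the partition is refined. ∎

The last lemma is the basis of the converse statements. It applies equally along subsequences.

**Lemma 5.** *Let $D=\sum_{i,m}\gamma_{im}\xi_{im}$, where the $\xi_{im}$ are independent and $|\gamma_{im}|\le C/(\sqrt nN)$. Suppose that at least $cnN$ coefficients satisfy $|\gamma_{im}|\ge c/(\sqrt nN)$. Assume one of the following:*

*(a) $a$ is bounded, $E\xi_{im}^2\le C$ and $E|\xi_{im}-E\xi_{im}|\ge c$;*

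*(b) $\xi_{im}=\varepsilon_{im}$, (A2) and (A2b) hold, $a\to\infty$, and $\Lambda_n(\delta)\ge c$ for some fixed $\delta>0$.*

*Then there is $c_1>0$, depending only on the constants in these hypotheses, such that $P(|D|\ge c_1)\ge c_1e^{-L}$ for large $n$.*

*Proof.* Subtract an independent copy of $D$ to obtain a sum $D^s$ of independent symmetric terms. Select $\nu=\lceil cnN\rceil$ terms with large coefficients. For $k\le\nu$, form from them $k$ disjoint groups of size $g=\lfloor\nu/k\rfloor\ge\nu/(2k)$.

Suppose that each group sum has modulus at least $t$ with probability at least $p_1$. With probability at least $(p_1/2)^k/2$, all group sums are at least $t$ and the remaining terms have a nonnegative sum. By symmetry, $P(|D^s|\ge kt)\ge(p_1/2)^k$. Therefore

$$
P(|D|\ge kt/2)\ge\tfrac12(p_1/2)^k. \tag{A.5}
$$

(a) Let $S=\sum X_b$ be a group sum. Jensen's inequality gives $E|X_b|\ge c/(\sqrt nN)$. By the Khinchin and Cauchy–Schwarz inequalities,

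$$
E|S|\ge cE\Big(\sum X_b^2\Big)^{1/2}\ge cg^{-1/2}\sum E|X_b|\ge\frac{c\sqrt g}{\sqrt nN}.
$$

Also $ES^2\le Cg/(nN^2)$. By the Paley–Zygmund inequality, we may take $t=c\sqrt g/(\sqrt nN)$ and a constant $p_1$ that does not depend on $g$.

Choose $\theta>0$ with $\theta\log(2/p_1)\le1$, and put $k=\min(\nu,\lfloor\theta L\rfloor)$. The right side of (A.5) is then at least $e^{-L}/2$. Moreover,

$$
kt\ge c\sqrt{k/N}\ge c\min\big(\sqrt n,\sqrt{\theta/a}\big),
$$

which is bounded away from zero.

(b) Choose $u\in[1,L]$ with $T(\delta ua\sqrt n)\ge ce^{-u}/(nau)$. Let $\varepsilon^\dagger_{im}$ be the independent copy of $\varepsilon_{im}$. By (A2b), and by Chebyshev's inequality applied to $\varepsilon^\dagger_{im}$,

$$
P\big(|\varepsilon_{im}-\varepsilon^\dagger_{im}|>c\delta ua\sqrt n\big)\ge ce^{-u}/(nau)
$$

for large $n$. Thus each selected term exceeds $t=c\delta u/L$ in modulus with at least this probability.

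For $\theta\in(0,1)$, put $k=\max(1,\lfloor\theta L/u\rfloor)$. Then $\theta L/(2u)\le k\le L/u\le\nu$, and $g\ge cnau$. So each group contains a term exceeding $t$ in modulus with probability at least $ce^{-u}$.

By Lévy's inequality, a sum of independent symmetric variables satisfies $P(|\sum X_b|>t)\ge\frac12P(\max|X_b|>t)$. We may therefore take $p_1=c_2e^{-u}$, where $c_2\in(0,1)$ does not depend on $\theta$.

If $k=1$, the right side of (A.5) is at least $c_2e^{-L}/4$. If $k>1$, then $k\le ku\le\theta L$, and it is at least

$$
\tfrac12\exp\{-\theta L(1+\log(2/c_2))\}.
$$

This exceeds $e^{-L}/2$ when $\theta$ is small. In both cases $kt\ge c\delta\theta/2$. ∎

**Proof of Theorems 1 and 2.** Fix $l$. Put $c_i=(\hat\Omega^{-1}\mathbf x_i)_l$ and $\mu_{im}=\mathbf x_i^TB(s_m)+\eta_i(s_m)$. Almost surely, the $c_i$ are uniformly bounded for large $n$, and

$$
n^{-1}\sum_ic_i^2=(\hat\Omega^{-1})_{ll}\to(\Omega^{-1})_{ll}.
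$$

The Donsker property implies $P(\|\eta_1\|>t)=o(t^{-2})$ [16, Lemma 2.3.9]. Hence $\max_{i,m}|\mu_{im}|\le\sqrt n/2$ with probability tending to one.

Let $Z_{n,l}$ denote either $\hat Z_{n,jl}$ or $\tilde Z_{n,jl}$. Let $\xi_{im}$ be $\varepsilon_{im}$ or $\zeta_{im}$, respectively. Then

$$
Z_{n,l}(s)=\sum_mw_m(s)Z^\circ_{n,l}(s_m)+U(s),\qquad
U(s)=n^{-1/2}\sum_{i,m}c_iw_m(s)\xi_{im}. \tag{A.6}
$$

Since $Z_n^\circ\Rightarrow G$ and $G$ is continuous, Lemma 1(c) gives

$$
\sup_{s\text{ regular}}\Big|\sum_mw_m(s)Z^\circ_{n,l}(s_m)-Z^\circ_{n,l}(s)\Big|
\le C\sup_{|s-t|\le h}|Z^\circ_{n,l}(s)-Z^\circ_{n,l}(t)|=o_p(1). \tag{A.7}
$$

Let $\mathcal F$ be the $\sigma$-field generated by the grid, the covariates and the $\eta_i(s_m)$.

*Sufficiency.* Under (4.1), the grid is regular with probability tending to one. Given $\mathcal F$, apply Lemma 3 to the untruncated estimator and Lemma 4(a) to the truncated one. In each case $\|U\|=o_p(1)$. By (A.6) and (A.7), $\|Z_{n,l}-Z^\circ_{n,l}\|=o_p(1)$. This holds for all $j$ and $l$, so weak convergence to $G$ follows.

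*Necessity.* Suppose that weak convergence to $G$ holds. Choose at least $ce^L$ pairs $(t_k,t_k')$ in $[0,1]^d$ with $|t_k-t_k'|=3h$, such that all the chosen points are at mutual distance at least $3h$.

Let $\mathcal K$ index the pairs in which both points are regular. By Lemma 1(a) and Markov's inequality, $\mathcal K$ contains at least half of the pairs with probability tending to one.

Put $D_k=U(t_k)-U(t_k')$. Both $Z_{n,l}$ and $Z^\circ_{n,l}$ are asymptotically equicontinuous. So (A.6) and (A.7) imply

$$
\max_{k\in\mathcal K}|D_k|=o_p(1). \tag{A.8}
$$

Given $\mathcal F$, the $D_k$ are independent, because their windows are disjoint. For large $n$, a fixed positive fraction of the $|c_i|$ exceed a positive constant. Together with Lemma 1(c), this shows that each $D_k$ with $k\in\mathcal K$ meets the conditions on the coefficients in Lemma 5.

Suppose that (4.1) fails, and pass to a subsequence on which $a$ is bounded. Assumption (A2b) gives $E|\varepsilon_{im}|\ge c$. By (A.1), Lemma 5(a) then applies to both choices of $\xi_{im}$.

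Suppose instead that (4.1) holds and (4.2) fails. Then Lemma 5(b) applies to the untruncated estimator along a subsequence.

In either case, along the subsequence and with probability tending to one,

$$
P\Big(\max_{k\in\mathcal K}|D_k|\ge c_1\,\Big|\,\mathcal F\Big)\ge1-(1-c_1e^{-L})^{ce^L}\ge1-e^{-cc_1}.
$$

This contradicts (A.8). ∎

**Proof of Corollary 1.** (a) We have already seen that (4.2) implies (4.3). For the converse, fix $\theta\in(0,1)$.

The terms with $u\ge\theta L$ in $\Lambda_n(\delta)$ are at most $nMT(\delta\theta\sqrt nN)$, which tends to zero by (4.3). If $T(t)\le Ct^{-q}$, the terms with $u\le\theta L$ are at most

$$
C\delta^{-q}M^\theta n^{1-q/2}a^{1-q}.
$$

For small $\theta$ this tends to zero under either hypothesis. Under the first hypothesis we take $q=2$ and use $a\ge M^c/\log M$.

(b) The function $u^{1-q}e^u$ is log-convex, so its maximum on $[1,L]$ is attained at an endpoint. Thus

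$$
\Lambda_n(\delta)\le o(1)\max\big\{n^{1-q/2}a^{1-q},\ Mn^{1-q/2}N^{-q}\big\}\to0 .
$$

Suppose now that (4.4) fails. Choose a subsequence $n_k$ along which $t_k=\sqrt nN\ge1$ is increasing and $nMt_k^{-q}\ge2^k$. Put mass $2^{-k}t_k^{-q}$ symmetrically on $\{\pm2t_k\}$ for each $k\ge1$, and put the remaining mass at zero.

This law has a finite $q$th moment and satisfies (A2b). Along the subsequence, $nMT(\sqrt nN)\ge1$. So (4.2) fails, and Theorem 1 applies. ∎

**Proof of Theorem 3.** (a) The stated bandwidth satisfies $L=O(\log n)$, $N\ge\varpi_n^{1/2}\log n$ and $\sqrt nh^\beta\to0$. In particular, $a\to\infty$. On a regular grid, polynomial reproduction gives $\|\bar{\mathbf B}-\mathbf B\|\le Ch^\beta$ uniformly over $\mathcal H(\beta,R)$. Now apply Theorem 2.

(b) Pass to a subsequence on which $\varpi_n$ is bounded, and put $g=n^{-1/(2\beta)}$. Choose $\nu\ge cg^{-d}$ cubes $t_k+[-g,g]^d$ in $[0,1]^d$ with disjoint interiors. Let $f$ be smooth and supported in $(-1,1)^d$, with $0\le f\le1$ and $f(0)=1$.

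Let $\mathbf B^{(k)}$ have the single nonzero entry

$$
b_{11}(s)=\theta n^{-1/2}f\big((s-t_k)/g\big).
$$

For small $\theta>0$, every $\mathbf B^{(k)}$ belongs to $\mathcal H(\beta,R)$. Let $P_k$ be the law of the data under $\mathbf B^{(k)}$, and let $P_0$ be the law under $\mathbf B=0$.

Suppose that $\check{\mathbf B}$ is oracle efficient. Let $\hat k$ maximize $\check b_{11}(t_k)-\check b_{11}(t_k+g\mathbf e_1)$ over $k$. For any sequence $k_n$, asymptotic equicontinuity shows that, under $P_{k_n}$,

$$
\max_k\Big|\sqrt n\{\check b_{11}(t_k)-\check b_{11}(t_k+g\mathbf e_1)\}-\theta\mathbf 1(k=k_n)\Big|=o_p(1).
$$

Taking the least favorable $k_n$ gives $\min_kP_k(\hat k=k)\to1$.

Revealing the $\eta_i(s_m)$ can only increase the Kullback–Leibler divergence. Since the errors are standard normal and the bumps have disjoint supports,

$$
\frac1\nu\sum_{k=1}^\nu\mathrm{KL}(P_k,P_0)\le\frac{\Omega_{11}\theta^2M}{2\nu}\le C\theta^2\log n .
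$$

Fano's inequality now yields

$$
\frac1\nu\sum_kP_k(\hat k=k)\le\frac{\log2+C\theta^2\log n}{\log\nu}.
$$

Since $\log\nu\ge c\log n$, the right side is eventually below $1/2$ if $\theta$ is small. This is a contradiction. ∎

**Proof of Theorem 4.** The grid is regular for large $n$. By (A.6) and (A.7), $\tilde Z_{n,l}=Z^\circ_{n,l}+U+o_p(1)$ uniformly in $s$.

Given $\mathcal F$, the bounds (A.3) and (A.4) hold with $\omega=(\Omega^{-1})_{ll}$. They therefore hold unconditionally. As in Lemma 4(b),

$$
\|\tilde Z_{n,l}\|=\sup_s\{|Z^\circ_{n,l}(s)|+\rho_{jl}(s)\}+o_p(1).
$$

The continuous mapping theorem completes the proof. ∎

**Proof of Theorem 5.** By passing to subsequences, we may assume that $a\to a_\infty\in(0,\infty]$. Set $\rho=\rho_{jl}$ if $a_\infty<\infty$, and $\rho=0$ otherwise.

Let $Z^{\circ*}_n=\hat\Omega^{-1}n^{-1/2}\sum_i\tau_i\mathbf x_i\eta_i$. The multiplier central limit theorems [16, Theorems 2.9.2 and 2.9.6] state that normal or Rademacher multipliers preserve the limit of a centered Donsker class. They do so both unconditionally and, in probability, given the data. Thus $Z_n^{\circ*}\Rightarrow G_j$ in both senses.

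Expanding the residuals gives

$$
\tilde Z^*_{n,l}(s)=\sum_mw_m(s)Z^{\circ*}_{n,l}(s_m)+U^*(s)+R_n(s).
$$

Here $U^*$ is the process $U$ of Lemma 4 with coefficients $\tau_ic_i$, and

$$
R_n(s)=\mathbf e_l^T\hat\Omega^{-1}\Big(n^{-1/2}\sum_i\tau_i\mathbf x_i\mathbf x_i^T\Big)\sum_mw_m(s)\{B(s_m)-\tilde B(s_m)\}.
$$

The matrix in parentheses is $O_p(1)$. Theorem 2 or Theorem 4, together with the continuity of $B$, gives $\|\tilde B-B\|=o_p(1)$. Hence $\|R_n\|=o_p(1)$. As in (A.7), the first sum in the expansion equals $Z^{\circ*}_{n,l}(s)+o_p(1)$ uniformly in $s$.

By the strong law of large numbers, the coefficients $\tau_ic_i$ almost surely satisfy the hypotheses of Lemma 4 with $\omega=(\Omega^{-1})_{ll}$. Apply that lemma given $\mathcal F$ and the multipliers. If $a_\infty=\infty$, it gives $\|\tilde Z^*_{n,l}-Z^{\circ*}_{n,l}\|=o_p(1)$. In all cases it gives

$$
\|\tilde Z^*_{n,l}\|=\sup_s\{|Z^{\circ*}_{n,l}(s)|+\rho(s)\}+o_p(1).
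$$

These remainders vanish in joint probability. By Markov's inequality, they also vanish in conditional probability given the data. This proves the conditional weak convergence in (a). It also shows that $\|\tilde Z_{n,l}\|$ and, given the data, $\|\tilde Z^*_{n,l}\|$ have the same limiting distribution function

$$
F(t)=P\big(|G_{jl}(s)|+\rho(s)\le t\text{ for all }s\big).
$$

We check that $F$ is continuous. At a maximizer of $\rho$, the variable $G_{jl}(s)$ is nondegenerate, so $F(t)=0$ for $t\le\|\rho\|$. A centered Gaussian measure on the space of continuous functions gives positive mass to every ball about zero, so $F(t)>0$ for $t>\|\rho\|$. Gaussian measures are log-concave [3], so $\log F$ is concave, and hence continuous, on $(\|\rho\|,\infty)$. Right continuity takes care of the point $\|\rho\|$.

When a statistic and its bootstrap version have the same continuous limiting distribution, bootstrap quantiles give asymptotically exact coverage [15, Lemma 23.3]. This proves the claim for $\bar b_{jl}$. A bias of order $o_p(n^{-1/2})$ does not change the limit, which gives the claim for $b_{jl}$.

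For the untruncated procedure with Rademacher multipliers, the coefficients $\tau_ic_i$ are bounded. The same proof then applies, with Lemma 3 in place of Lemma 4 and Theorem 1 in place of Theorem 2. ∎
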